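\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Tad}{T_{\rm ad}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Traveling fronts with arbitrary kinetics]{Traveling combustion fronts with arbitrary kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a free boundary model for a flame crossing a striated solid in the plane. Alibaud and Namah obtained bounded traveling waves when the kinetic is positive, bounded and nondecreasing, the combustion rate is bounded away from zero, and the thermal coefficients are constant. We drop all these restrictions and construct a traveling wave as soon as a part of the medium reacts at the adiabatic temperature. For nondecreasing kinetics and constant coefficients, this condition is also necessary. The front is bounded for every positive kinetic if the inverse of the combustion rate is integrable. On the other hand, an ignition temperature, or two zeros of a Lipschitz combustion rate, can force every traveling front to be unbounded.
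\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a flame moving through a solid $\R_x\times\R_y$ whose properties are $1$-periodic in $y$. The unburnt material fills the set $\{x<\xi(y,t)\}$. Its temperature $T$ and the front $\xi$ obey
\begin{equation}\label{system}
\begin{cases}
b\,T_t-\Div(a\nabla T)=0, & x<\xi(y,t),\\[1ex]
\xi_t+F(y,T)\sqrt{1+\xi_y^2}=\frac{\xi_{yy}}{1+\xi_y^2}, & x=\xi(y,t),
\end{cases}
\end{equation}
together with
\begin{equation}\label{bc}
\begin{cases}
a\,\frac{\partial T}{\partial\nu}=-g\,\frac{\xi_t}{\sqrt{1+\xi_y^2}}, & x=\xi(y,t),\\[1ex]
T\to0, & \text{as }x\to-\infty.
\end{cases}
\end{equation}
Here $\nu$ is the outward unit normal, and $a(y)$, $b(y)$, $g(y)$ are the diffusivity, the heat capacity and the heat release. Other periods, or a positive coefficient in front of the curvature, reduce to this case by scaling. We call \emph{normalized model} the case
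\begin{equation}\label{normalized}
a=b=g=1,\qquad F(y,T)=R(y)K(T),
\end{equation}
where $R\ge0$ is the combustion rate and $K\ge0$ the kinetic. Standard examples are the Arrhenius law $K(T)=Ae^{-B/T}$ and the ignition laws, which vanish below a threshold temperature. The physical background can be found in \cite{IFB,BFNS}.

A traveling wave solution (TWS) has the form $\xi=-ct+\psi(y)$, $T=u(x+ct,y)$ with $c>0$. In the moving frame, the equations become
\begin{equation}\label{temp}
\begin{cases}
c\,b\,u_x-\Div(a\nabla u)=0, & x<\psi(y),\\[1ex]
a\,\frac{\partial u}{\partial\nu}=\frac{c\,g}{\sqrt{1+\psi_y^2}}, & x=\psi(y),\\[1ex]
u\to0, & \text{as }x\to-\infty,
\end{cases}
\end{equation}
and
\begin{equation}\label{front}
-c+F(y,u)\sqrt{1+\psi_y^2}=\frac{\psi_{yy}}{1+\psi_y^2},\qquad x=\psi(y).
\end{equation}

When $F$ does not depend on the temperature, \eqref{front} was solved by Chen and Namah \cite{ChNa} for $\inf F>0$. Cesaroni and Novaga \cite{CeNo} treated much more general $F=F(y)$ by allowing $\psi$ to be infinite on a part of the period. The coupled problem was studied by Alibaud and Namah. In \cite{IFB} they take $F$ bounded and nondecreasing in $T$, with $\inf_yF(y,T)>0$ for $T>0$. They find a bounded TWS if the period is small, or if $|\ln T|\inf_yF(y,T)\to\infty$ as $T\to0$. In \cite{AN}, which to our knowledge is the best available result, they remove this last alternative for the normalized model. Their hypotheses are then
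\begin{equation}\label{old}
\begin{cases}
0<R_m\le R\le R_M,\\
K\text{ is continuous and nondecreasing, with }0<K<K_M\text{ on }(0,\infty).
\end{cases}
\end{equation}
These works leave out nonmonotone or unbounded kinetics, ignition laws and rates vanishing somewhere in the medium. They also leave out the Arrhenius law when $a,b,g$ vary and the period is not small.

Our purpose is to cover all these cases. Let $\T:=\R/\mathbb Z$. Throughout, we only suppose that for some $\ell\ge1$,
\begin{equation}\label{hyp}
\begin{cases}
a,b,g:\T\to[1/\ell,\ell]\text{ are measurable},\\
F:\T\times[0,\infty)\to[0,\infty)\text{ is measurable in $y$, continuous in $T$,}\\
\text{and bounded on bounded sets}.
\end{cases}
\end{equation}
We fix $M>0$ such that $F\le M$ on $\T\times[0,2\ell^4]$. We write $F_*$ for the lower semicontinuous envelope of $F$, and we define the \emph{adiabatic temperature} by
\[
\Tad:=\int_\T g\Big/\int_\T b .
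\]
In this generality some layers may stay unburnt. As in \cite{CeNo}, we therefore let $\psi$ take the value $+\infty$.

\begin{definition}\label{def}
Let $c>0$, let $\psi:\T\to[0,+\infty]$ with $\min\psi=0$, and suppose that $\Omega:=\{x<\psi(y)\}$ is an open subset of $\R\times\T$ of class $C^{1,1}$. On $\Gamma:=\partial\Omega$, write $\nu=(\cos\theta,-\sin\theta)$ with $|\theta|\le\pi/2$, and let $s$ be the arclength in the direction $(\sin\theta,\cos\theta)$. The triplet $(c,\psi,u)$ is a \emph{TWS} if the following holds.
\begin{enumerate}[label=(\alph*)]
\item The function $u\ge0$ is bounded and continuous on $\overline\Omega$, lies in $H^1(\Omega\cap\{x<x_0\})$ for every $x_0$, and
\begin{equation}\label{weak}
\int_\Omega(c\,b\,u_xw+a\nabla u\cdot\nabla w)=c\int_{\{\psi<\infty\}}g(y)\,w(\psi(y),y)\,dy
\end{equation}
for all $w\in H^1(\Omega)$ vanishing for large $x$.
\item We have $\theta_s=F(y,u)-c\cos\theta$ a.e.\ on $\Gamma\cap\{\cos\theta>0\}$, and $F_*(y,u)=0$ on $\Gamma\cap\{\cos\theta=0\}$.
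\end{enumerate}
The TWS is \emph{bounded} if $\psi$ is bounded.
\end{definition}

The right-hand side of \eqref{weak} equals $c\int_\Omega gw_x$. The equation in (b) is \eqref{front} multiplied by $\cos\theta$, and the second condition says that the reaction is extinct wherever the front is parallel to the striations. If $F$ is continuous, or if $F=RK$ with $\inf R>0$, the equation in (b) thus holds a.e.\ on the whole of $\Gamma$. A bounded TWS is exactly a solution in the sense of \cite{IFB,AN}: the profile $\psi\in W^{2,\infty}(\T)$ solves \eqref{front} a.e., and $u\in H^1(\Omega)$ is a variational solution of \eqref{temp}. See Lemmas \ref{frozen} and \ref{graph}.

\begin{theorem}\label{main}
Assume \eqref{hyp} and
\begin{equation}\label{react}
\int_\T F(y,\Tad)\,dy>0 .
\end{equation}
Then \eqref{system}--\eqref{bc} has a TWS such that $0<c\le M$ and $\alpha\le u\le\beta$ on $\Gamma$, where $0<\alpha<\beta$ depend only on $\ell$ and $M$. This TWS is bounded in each of the following cases.
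\begin{enumerate}[label={\rm(\roman*)}]
\item $c<\pi$, which holds in particular if $M<\pi$.
\item The function $\underline F(y):=\min_{\alpha\le T\le\beta}F(y,T)$ satisfies, for every $y\in\T$,
\begin{equation}\label{criterion}
\sup_{h>0}\frac1{h^2}\int_y^{y+h}\underline F>\frac{M^2}2
\quad\text{and}\quad
\sup_{h>0}\frac1{h^2}\int_{y-h}^{y}\underline F>\frac{M^2}2 .
\end{equation}
\end{enumerate}
\end{theorem}

The next consequence contains the existence theorems of \cite{IFB} and \cite{AN}.

\begin{corollary}\label{cor}
Assume \eqref{hyp}, and that $1/\min_{T\in J}F(\cdot,T)\in L^1(\T)$ for every compact interval $J\subset(0,\infty)$. Then there is a bounded TWS. This applies to $F=RK$ whenever $K$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $R\ge0$ is bounded with $1/R\in L^1(\T)$.
\end{corollary}

Theorem \ref{main} also covers ignition laws. If $F=RK$ with $\inf R>0$ and $K>0$ on $(T_i,\infty)$, it gives a TWS as soon as $T_i<\Tad$. This TWS is bounded if moreover $T_i<\alpha$ or $M<\pi$.

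Our second theorem shows that \eqref{react} is optimal and that unbounded fronts cannot be avoided.

\begin{theorem}\label{sharp}
Consider the normalized model \eqref{normalized}, with $R$ bounded and measurable and $K$ continuous and nondecreasing on $[0,\infty)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item A TWS exists if and only if $K(1)\int_\T R>0$.
\item Let $K$ be as in \eqref{old} and $R(y)=m(\sin2\pi y)^++(-\sin2\pi y)^+$. If $m$ is large enough, TWS exist but none is bounded.
\item Let $R=4/\e$ on $[0,\e]$ and $R=\e^4$ on $(\e,1)$. Let $K=0$ on $[0,5\e]$ and $K=1$ on $[6\e,\infty)$. If $\e>0$ is small enough, TWS exist but none is bounded.
\end{enumerate}
\end{theorem}

By (ii), the assumption $1/R\in L^1$ of Corollary \ref{cor} cannot be weakened to $1/R\in L^q$ for all $q<1$, even for the Arrhenius law. By (iii), the positivity of $K$ cannot be dropped, even in a two-layer medium with $\inf R>0$.

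In \cite{AN}, the lower bound on the speed comes from Jensen's inequality and needs $K$ nondecreasing, while the lower bound on the temperature is obtained by compactness. We use two other facts. First, a slow front is almost flat, so its temperature is close to $\Tad$. Second, the integral of the temperature over a cross section satisfies a two-sided differential inequality, whatever the shape of the front. This yields an upper bound on $u$ as well as a lower one, and both are needed when $F$ is neither monotone nor bounded. The exponential barriers, the reflection across the front and the approximation by nondegenerate rates are taken from \cite{IFB,AN}.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} each establish one main estimate: for the temperature ahead of a given front (Lemma \ref{frozen}), for the speed (Lemma \ref{speed}) and for the temperature of a wave (Lemma \ref{bounds}). Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec5} and \ref{sec6}. Regularity and other auxiliary facts are gathered in two appendices.

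\section{The temperature ahead of a given front}\label{sec2}

For $c>0$ we set $\lambda:=c/\ell^2$ and $\Lambda:=c\,\ell^2$, so that $\lambda a\le cb\le\Lambda a$. We also write
\[
U(y):=u(\psi(y),y)\quad\text{and}\quad\tilde u(x,y):=u(\min\{x,\psi(y)\},y).
\]

\begin{lemma}[Frozen front]\label{frozen}
Let $c>0$ and $\psi\in W^{1,\infty}(\T)$ with $\min\psi=0$. Then \eqref{weak} has a unique solution $u\in H^1(\Omega)$. It is continuous on $\overline\Omega$ and has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\ell^{-4}e^{\Lambda(x-\max\psi)}\le u\le\ell^4e^{\lambda x}$.
\item If $x_0\in\R$, $I$ is a component of $\{\psi>x_0\}$, $y\in I$ and $x_0\le x\le\psi(y)$, then
\[
\inf_Iu(x_0,\cdot)\le u(x,y)\le\sup_Iu(x_0,\cdot)+\ell^4e^{\lambda(x-x_0)} .
\]
\item For every $x\in\R$,
\[
\ell^{-4}\int_\T e^{-\Lambda(\psi(y)-x)^+}dy\le\int_\T\tilde u(x,y)\,dy\le\ell^4\int_\T e^{-\lambda(\psi(y)-x)^+}dy .
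\]
\item $\int_\T bU=\int_\T g$ and $\int_\Omega|\nabla u|^2\le\ell^4c$.
\end{enumerate}
\end{lemma}

\begin{remark}
The well-posedness and (a) are essentially in \cite[Section 2.2]{IFB}. The lower bound in (b) is a variant of the monotonicity lemma of \cite{AN}. We include their short proofs.
\end{remark}

\begin{proof}
Let $\A_D(v,w):=\int_D(cbv_xw+a\nabla v\cdot\nabla w)$. For $\gamma=\lambda/2$, an integration by parts in $x$ gives
\[
\A_\Omega(v,e^{-\gamma x}v)\ge\int_\Omega e^{-\gamma x}\Big(a|\nabla v|^2+\frac\gamma2(cb-\gamma a)v^2\Big).
\]
The form $(v,w)\mapsto\A_\Omega(v,e^{-\gamma x}w)$ is thus coercive on $H^1(\Omega,e^{-\gamma x}dxdy)$, which is contained in $H^1(\Omega)$. The Lax--Milgram theorem provides $u$ satisfying \eqref{weak} for $w$ with bounded support, hence for all $w\in H^1(\Omega)$ by density. Any $H^1$ solution is continuous on $\overline\Omega$ by Lemma \ref{reg}.

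Let now either $D=\Omega$ and $I=\T$, or $D=\{y\in I,\ x_0<x<\psi(y)\}$ with $I$ as in (b). Take $v\in H^1(D)\cap C(\overline D)$, with $v\le0$ on $\{x_0\}\times I$ in the second case. Then $v^+$, extended by zero, is a test function in \eqref{weak}, and
\begin{align}
\A_D(v,v^+)&=\int_Da|\nabla v^+|^2+\frac c2\int_Ib\,v^+(\psi(y),y)^2dy,\label{comp1}\\
\A_D(e^{\gamma x},v^+)&=\gamma\int_D(cb-\gamma a)e^{\gamma x}v^++\gamma\int_Ia\,e^{\gamma\psi}v^+(\psi(y),y)\,dy\label{comp2}
\end{align}
for any $\gamma>0$. By \eqref{comp1}, $\A_D(v,v^+)\le0$ implies $v\le0$. This gives uniqueness. Since $\ell^{-4}\Lambda a\le cg\le\ell^4\lambda a$, \eqref{weak} and \eqref{comp2} show that $\A_D(v,v^+)\le0$ whenever $v$ is the left side minus the right side of one of the four inequalities in (a) and (b). These inequalities follow.

Next, set
\[
N_a(x):=\int_\T a\tilde u\,dy,\qquad N_b(x):=\int_\T b\tilde u\,dy,\qquad G(x):=\int_{\{\psi\le x\}}g\,dy .
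\]
We have $\tilde u_x=u_x\mathbf 1_\Omega$. For $w=w(x)\in C_c^\infty(\R)$, \eqref{weak} therefore reads
\[
\int_\R(cN_b'w+N_a'w')\,dx=-c\int_\R Gw'\,dx .
\]
So $N_a'-cN_b+cG$ is constant. As it is square integrable on $(-\infty,0)$,
\begin{equation}\label{balance}
N_a'=cN_b-cG,\qquad\text{whence}\qquad\lambda N_a-cG\le N_a'\le\Lambda N_a-cG .
\end{equation}
Multiply these two inequalities by $e^{-\lambda x}$ and $e^{-\Lambda x}$ respectively, and integrate from $x$ to $+\infty$. Since $N_a$ is bounded, we get
\[
\frac c\Lambda\int_\T g\,e^{-\Lambda(\psi-x)^+}dy\le N_a(x)\le\frac c\lambda\int_\T g\,e^{-\lambda(\psi-x)^+}dy,
\]
which implies (c). For $x>\max\psi$, the identity in \eqref{balance} reduces to $\int bU=\int g$. Finally, the choice $w=u$ and \eqref{comp1} give $\int_\Omega a|\nabla u|^2\le c\int gU\le c\,\ell^2\int bU\le c\,\ell^3$. This proves (d).
\end{proof}

\section{Bounds for the speed}\label{sec3}

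We will approximate $F$, so our estimates must be uniform over a family of rates. Let us call $\tilde F$ \emph{admissible} if it satisfies \eqref{hyp} and
\[
F\le\tilde F\le M\quad\text{on }\T\times[0,2\ell^4].
\]

\begin{lemma}[Bounds for $c$]\label{speed}
Assume \eqref{hyp} and \eqref{react}. There is $c_0>0$ such that $c_0\le c\le M$ for every bounded TWS associated with an admissible rate.
\end{lemma}

The proof relies on elementary properties of the front equation. In terms of $\theta=\arctan\psi_y$ and $H(y)=\tilde F(y,U(y))$, this equation reads
\begin{equation}\label{angle}
\theta_y=\frac H{\cos\theta}-c,\qquad\text{or equivalently}\qquad\theta_s=(\sin\theta)_y=H-c\cos\theta .
\end{equation}

\begin{lemma}\label{ode}
Let $c>0$, $0\le H\in L^\infty(\T)$, and let $\psi\in W^{2,\infty}(\T)$ solve \eqref{angle} with $\min\psi=0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\theta_y\ge-c$ and $c\ge\int_\T H$.
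\item If $V$ is a neighborhood of a minimum point of $\psi$, then $c\le\esssup_VH$.
\item If $c<\pi$, then $\max\psi\le\tan(c/2)$.
\item If $H\ge H_m>0$, then $\cos\theta\ge H_m/c$ {\rm(}cf.\ \cite{ChNa}{\rm)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from the first equation in \eqref{angle} and its integral over $\T$. At a minimum point $\theta=0$. If (b) failed, $\psi$ would be strictly concave near that point, which is absurd. By (a) and periodicity, $\max\theta-\min\theta\le c$. Hence either $\theta\le c/2$ everywhere or $\theta\ge-c/2$ everywhere. Integrating $\psi_y=\tan\theta$ from a minimum point, forward or backward accordingly, gives (c). Finally, $\theta$ is strictly increasing near any point where $\cos\theta<H_m/c$. Such a point cannot be an extremum of $\theta$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{speed}]
By Lemma \ref{frozen}(a), $U\le2\ell^4$ near a minimum point of $\psi$. Lemma \ref{ode}(b) then gives $c\le M$.

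Suppose that there are bounded TWS $(c_n,\psi_n,u_n)$, with admissible rates $F_n$, such that $c_n\to0$. Lemmas \ref{ode}(c) and \ref{frozen}(d) give $\max\psi_n\to0$ and $\int_{\Omega_n}|\nabla u_n|^2\to0$. Let $m_n$ be the mean of $u_n$ on $(-1,0)\times\T$. The Poincar\'e and trace inequalities on this fixed set show that $u_n(0,\cdot)-m_n\to0$ in $L^2(\T)$. Moreover,
\[
\|U_n-u_n(0,\cdot)\|_{L^2(\T)}^2\le\max\psi_n\int_{\Omega_n}|\nabla u_n|^2\to0 .
\]
Since $\int bU_n=\int g$, it follows that $m_n\to\Tad$. Thus $U_n\to\Tad$ in $L^2(\T)$, and a.e.\ along a subsequence. As $\Tad\le\ell^2<2\ell^4$, Lemma \ref{ode}(a) and Fatou's lemma yield
\[
0=\lim c_n\ge\liminf\int_\T F_n(y,U_n(y))\,dy\ge\int_\T F(y,\Tad)\,dy,
\]
contrary to \eqref{react}.
\end{proof}

\section{Two-sided bounds for the temperature}\label{sec4}

The bounds of Lemma \ref{frozen}(a) deteriorate as the front gets longer. The next ones do not.

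\begin{lemma}[Bounds for $u$]\label{bounds}
Assume \eqref{hyp} and \eqref{react}. There are $\alpha\in(0,1)$ and $\beta\ge2\ell^4$, depending only on $\ell$ and $M$, such that every bounded TWS associated with an admissible rate satisfies
\[
u\le\beta\ \text{ on }\overline\Omega\qquad\text{and}\qquad u\ge\alpha\ \text{ on }\overline\Omega\cap\{x\ge-1\}.
\]
\end{lemma}

\begin{proof}
Recall that $\lambda\le c\le M$, and set $\delta:=1/(2+2M)$.

\medskip
\textbf{Upper bound.} Let $(x,y)\in\overline\Omega$. By Lemma \ref{frozen}(d), there is $x_0\in(x-2,x-1)$ such that $u(x_0,\cdot)$ is in $H^1(\{\psi>x_0\})$, with
\[
\int_{\{\psi>x_0\}}u_y(x_0,z)^2dz\le\ell^4M .
\]
Let $I$ be the component of $\{\psi>x_0\}$ containing $y$, and let $y_1$ maximize $\psi$ on $I$. Then $\theta(y_1)=0$ and $\psi(y_1)>x_0+1$. Since $\theta_y\ge-M$, we have $\theta\ge-1/2$, hence $\psi_y\ge-1$, on $[y_1,y_1+\delta]$. This interval therefore lies in $I$, and $|I|\ge\delta$. By Lemma \ref{frozen}(c),
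\[
\sup_Iu(x_0,\cdot)\le\frac1{|I|}\int_Iu(x_0,z)\,dz+\int_I|u_y(x_0,z)|\,dz\le\frac{\ell^4}\delta+\ell^2\sqrt M .
\]
Lemma \ref{frozen}(b) now gives $u(x,y)\le\beta:=\ell^4(\delta^{-1}+\sqrt M+e^{2M})$.

\medskip
\textbf{Lower bound.} Let $\psi(y_0)=0$, so that $\theta(y_0)=0$. Where $\psi\le\delta$, Lemma \ref{frozen}(a) gives $U\le\ell^4e^{1/2}\le2\ell^4$, and so $(\sin\theta)_y\le M$. Let $y$ increase from $y_0$ to $y_0+\delta$. As long as $\psi\le\delta$, we have $\sin\theta\le M\delta\le1/2$, hence $\psi_y\le1/\sqrt3$. By continuity, $\psi\le\delta$ on the whole of $[y_0,y_0+\delta]$. Lemma \ref{frozen}(c) then implies
\[
\int_\T u(-1,y)\,dy\ge\ell^{-4}\delta\,e^{-2\ell^2M}.
\]
Now $u$ is a positive solution of $cbu_x-\Div(a\nabla u)=0$ in $(-2,0)\times\T$. By Harnack's inequality \cite[Cor.~8.21]{GT}, $\max u(-1,\cdot)\le C(\ell,M)\min u(-1,\cdot)$. Hence $u(-1,\cdot)\ge\alpha$ for some $\alpha=\alpha(\ell,M)\in(0,1)$. We conclude by Lemma \ref{frozen}(b) with $x_0=-1$ and $I=\T$.
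\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Take $\alpha$ and $\beta$ from Lemma \ref{bounds}. For $n\ge1$, the rate
\[
F_n(y,T):=\max\{F(y,\min\{T,\beta\}),\,M/n\}
\]
is admissible and lies between two positive constants. By Lemma \ref{nondeg}, it has a bounded TWS $(c_n,\psi_n,u_n)$. Lemmas \ref{speed} and \ref{bounds} give $c_0\le c_n\le M$, $u_n\le\beta$ and $U_n\ge\alpha$. So \eqref{angle} holds with
\[
H_n(y)=\max\{F(y,U_n(y)),\,M/n\}\ge\underline F(y),
\]
and
\begin{equation}\label{curv}
|(\theta_n)_s|=|(\sin\theta_n)_y|\le\kappa:=\max\Big\{1,\,M,\sup_{\T\times[0,\beta]}F\Big\}.
\end{equation}
We extract subsequences without relabeling, starting with $c_n\to c\in[c_0,M]$.

\medskip
\textbf{Step 1:} \emph{Limit of the fresh regions and of the temperatures.}
Let $d_n$ be the signed distance to $\Gamma_n$, negative in $\Omega_n$. It is $1$-Lipschitz and vanishes somewhere on $\{x=0\}$, so we may assume that $d_n\to d$ locally uniformly. Set $\Omega:=\{d<0\}$.

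If $d(P)=0$, there are $P_n\in\Gamma_n$ tending to $P$. By \eqref{curv} and Lemma \ref{chart}, in a square of fixed size centered at $P_n$, the set $\Omega_n$ is the subgraph of a function $f_n$, and $(f_n)$ is bounded in $W^{2,\infty}$. Along a subsequence, the squares converge and $f_n\to f$ in $C^1$, with $f\in W^{2,\infty}$. In the limit square, $d$ is negative below the graph of $f$, zero on it and positive above it. Thus $\Omega$ is of class $C^{1,1}$, its boundary is $\Gamma=\{d=0\}$, and $\theta_n(P_n)\to\theta(P)$.

The set $\Omega$ contains $\{x<0\}$ and has a boundary point on $\{x=0\}$. Like each $\Omega_n$, it is stable under translations toward negative $x$. Hence $\Omega=\{x<\psi(y)\}$ for some $\psi:\T\to[0,+\infty]$ with $\min\psi=0$. By Lemma \ref{conv}, suitable extensions of the $u_n$ converge locally uniformly to a function $u$ satisfying Definition \ref{def}(a). In particular, $\alpha\le u\le\beta$ on $\Gamma$.

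\medskip
\textbf{Step 2:} \emph{The law of the front.}
Let $P=(x_0,y_0)\in\Gamma$ and $P_n\to P$ be as above.

Suppose that $\cos\theta(P)>0$. By \eqref{curv}, for large $n$ the $\psi_n$ are bounded in $W^{2,\infty}$ on a fixed interval around $y_0$. There, $\psi_n\to\psi$ in $C^1$ and $U_n\to U$ uniformly, so $H_n\to F(\cdot,U)$ pointwise and boundedly. Passing to the limit in \eqref{angle}, we get $\theta_s=F(y,u)-c\cos\theta$ a.e.\ near $P$.

Suppose that $\cos\theta(P)=0$ and, for contradiction, that $F_*(y_0,u(P))>2m>0$. Then there is $\rho>0$ such that, for large $n$, we have $H_n\ge2m$ and $c_n\cos\theta_n\le m$ on the arc of $\Gamma_n$ of length $2\rho$ centered at $P_n$. On this arc $(\theta_n)_s\ge m$ and $|\theta_n|<\pi/2$. Hence $|\theta_n(P_n)|\le\pi/2-m\rho$, which contradicts $|\theta(P)|=\pi/2$.

We have shown that $(c,\psi,u)$ is a TWS.

\medskip
\textbf{Step 3:} \emph{Boundedness.}
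If $c<\pi$, the $\psi_n$ are uniformly bounded by Lemma \ref{ode}(c), and so $\psi$ is bounded.

Assume now \eqref{criterion}. By \eqref{curv}, we may suppose that the $\theta_n$, seen as functions of $y$, converge uniformly on $\T$ to some $\vartheta$. For $y<y'$, \eqref{angle} gives in the limit
\[
\vartheta(y')-\vartheta(y)\ge-M(y'-y),\qquad
\sin\vartheta(y')-\sin\vartheta(y)\ge\int_y^{y'}(\underline F-M\cos\vartheta).
\]
If $\vartheta(y)=\pi/2$, the first inequality yields $\cos\vartheta(y+t)\le\pi/2-\vartheta(y+t)\le Mt$ for $t>0$. The second one then gives
\[
0\ge\sin\vartheta(y+h)-1\ge\int_y^{y+h}\underline F-\frac{M^2h^2}2\quad\text{for all }h>0,
\]
against \eqref{criterion}. If $\vartheta(y)=-\pi/2$, then $\cos\vartheta(y-t)\le Mt$, and the same contradiction arises on $[y-h,y]$. Thus $\max|\vartheta|<\pi/2$. The $\psi_n$ are uniformly Lipschitz and $\psi$ is bounded. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
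The assumption gives $F(\cdot,\Tad)>0$ a.e.\ and $1/\underline F\in L^1(\T)$. If $I$ is an interval of length $h$, the Cauchy--Schwarz inequality gives $h^{-2}\int_I\underline F\ge(\int_I1/\underline F)^{-1}$. This tends to $+\infty$ as $h\to0$, so \eqref{criterion} holds.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

Here $\ell=1$, $\lambda=\Lambda=c$ and $\Tad=1$. All the existence assertions follow from Theorem \ref{main}, so only the obstructions have to be proved.

\subsection*{Proof of (i)}
Let $(c,\psi,u)$ be a TWS and $v:=u-e^{cx}$. Since $u$ is bounded, $v^+$ vanishes for large $x$. The identities \eqref{comp1} and \eqref{comp2} remain valid with $D=\Omega$ and $I=\{\psi<\infty\}$, and they give $u\le e^{cx}$. Let $\psi(y_0)=0$. At $(0,y_0)$ we have $\theta=0$ and $u\le1$, and $\psi$ is a $W^{2,\infty}$ solution of \eqref{angle} near $y_0$. The proof of Lemma \ref{ode}(b) is local, so $c\le\esssup_VRK(U)$ for each small neighborhood $V$ of $y_0$. Shrinking $V$, we obtain $0<c\le\|R\|_{L^\infty}K(1)$. \qed

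\subsection*{Proof of (ii)}
Suppose that $(c,\psi,u)$ is a bounded TWS. We first show that $c$ is large. Following \cite{AN}, we test \eqref{weak} with a nondecreasing function of $u$, namely $w=\varphi(u)$ with $\varphi(t):=\min\{k(t-\frac14)^+,1\}$. This gives $\int_\T\int_0^{U}\varphi(t)\,dt\,dy\le\int_\T\varphi(U)\,dy$. Letting $k\to\infty$ and using $\int U=1$, we find
\[
|\{U>\tfrac14\}|\ge\int_\T(U-\tfrac14)^+\ge\tfrac34 .
\]
So $U>1/4$ on a subset of $(0,1/2)$ of measure at least $1/4$. By Lemma \ref{ode}(a),
\[
c\ge2mK(\tfrac14)\int_0^{1/8}\sin2\pi y\,dy .
\]
For large $m$ we thus have $c>\max\{4\pi,K_M,2\pi\sqrt{K_M}\}$.

Let $\omega(t):=\pi/2-\theta(1/2+t)\in(0,\pi)$ for $0\le t\le1/2$. By \eqref{angle},
\[
\omega'\ge c-\frac{2\pi K_M\,t}{\sin\omega}.
\]
Suppose that $\omega(t)-ct/2$, which is positive at $0$, has a first zero $t_1\le\pi/c$. Then $\sin\omega(t_1)\ge ct_1/\pi$, and at $t_1$ the right-hand side above is at least $c-2\pi^2K_M/c>c/2$. So $\omega(t)-ct/2$ increases near $t_1$, which is impossible. Therefore $\theta(1/2+\pi/c)<0$. The same argument with $\omega(t):=\pi/2+\theta(1-t)$ gives $\theta(1-\pi/c)>0$, and $1/2+\pi/c<1-\pi/c$.

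But $H\le K_M<c$ on $[1/2,1]$, so $\theta$ is strictly decreasing near each of its zeros there. It cannot pass from a negative to a positive value, a contradiction. \qed

\subsection*{Proof of (iii)}
Suppose that $(c,\psi,u)$ is a bounded TWS. We show that the thin layer imposes a large speed, and then that it supplies too little heat for the thick layer to follow. Below, $C$ denotes absolute constants and $\e$ is smaller than an absolute constant. Note that the problem is invariant under $y\mapsto\e-y$.

\begin{claim}\label{claim1}
We have $c\ge4\pi$.
\end{claim}

If $c<1$, then $\max\psi<1$ by Lemma \ref{ode}(c), and $U\ge1/e\ge6\e$ by Lemma \ref{frozen}(a). This gives $c\ge\int R\ge4$, which is absurd. So assume that $1\le c<4\pi$. Then $|\theta_s|\le4/\e$.

Let $\psi(y_0)=0$ and $P:=(0,y_0)$. By Lemma \ref{ode}(b), $y_0\in[0,\e]$, and by symmetry we may take $y_0\le\e/2$. Let $\mathcal C$ be the arc of $\Gamma$ of length $\e/2$ which starts from $P$ in the direction of increasing $y$. It lies in $\{0\le y\le\e\}$ and in the disc $B(P,\e)$. Its projection on the $y$-axis has length at least $\int_0^{\e/4}\cos(4s/\e)\,ds\ge\e/5$.

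Let $\eta$ be the continuous function equal to $1$ on $B(P,\e)$, to $0$ outside $B(P,\sqrt\e)$, and affine in the logarithm of the distance to $P$ in between. Then $\int|\nabla\eta|^2=4\pi/|\ln\e|$ and $\int\eta^2\le\pi\e$. As in Picone's identity, take $w=\eta^2/(u+\e)$ in \eqref{weak}. With $Z:=\eta\nabla u/(u+\e)$ and $e_1:=(1,0)$, we get
\[
c\int_\T\frac{\eta(\psi(y),y)^2}{U(y)+\e}\,dy
=\int_\Omega\Big(2Z\cdot\big(\nabla\eta+\tfrac c2\eta e_1\big)-|Z|^2\Big)
\le\int_\Omega\big|\nabla\eta+\tfrac c2\eta e_1\big|^2\le\frac C{|\ln\e|}.
\]
Since $\eta=1$ on $\mathcal C$, it follows that $\max_{\mathcal C}(u+\e)\ge\e|\ln\e|/C$.

By Lemma \ref{chart}, the Harnack inequality of Lemma \ref{reg} holds at each point of $\mathcal C$ with $L=1$ and $r=\e/32$. Using it a bounded number of times along $\mathcal C$, we obtain $\max_{\mathcal C}(u+\e)\le C\min_{\mathcal C}(u+\e)$. Hence $u\ge6\e$ on $\mathcal C$, and $\theta_s\ge4/\e-4\pi$ there. As $\theta(P)=0$, we reach $\theta\ge2-2\pi\e>\pi/2$ at the end of $\mathcal C$. This contradiction establishes Claim \ref{claim1}.

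\medskip
Using the symmetry anew, we assume from now on that $\psi(2\e)\le\psi(1-\e)$. Set $\theta_0:=\arccos(\e^4)$.

\begin{claim}\label{claim2}
We have $\theta\ge\theta_0$ on $[\e,2\e]$ and $\psi\ge\psi(2\e)$ on $[2\e,1-\e]$.
\end{claim}

Near any point of $(\e,1)$ where $|\theta|\le\theta_0$, \eqref{angle} gives $\theta_y\le2-c\le-3\pi$. So the levels in $[-\theta_0,\theta_0]$ can only be crossed downward. Hence there are $\e\le y_1\le y_2\le1$, with $y_2-y_1\le1/3$, such that
\[
\theta\ge\theta_0\text{ on }(\e,y_1),\qquad|\theta|\le\theta_0\text{ on }(y_1,y_2),\qquad\theta\le-\theta_0\text{ on }(y_2,1).
\]
Also, $\theta$ changes sign at most once in $(\e,1)$, from positive to negative. The minimum of $\psi$ on $[2\e,1-\e]$ is thus attained at an endpoint, which gives the second assertion. If we had $y_1<2\e$, then
\[
\psi(1-\e)-\psi(2\e)\le\tfrac13\tan\theta_0-\big(\tfrac23-3\e\big)\tan\theta_0<0,
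\]
contrary to our assumption. So $y_1\ge2\e$, and Claim \ref{claim2} holds.

\medskip
Let $y\in[\e,3\e/2]$ and $x:=\psi(y)$. Since $\tan\theta_0\ge\e^{-4}/2$, Claim \ref{claim2} shows that $\psi>x$ on $(y,1-\e]$ and that $\psi\ge x+\e^{-3}/4$ on $[2\e,1-\e]$. Lemma \ref{frozen}(c) yields
\[
\int_y^{1-\e}u(x,z)\,dz\le3\e+e^{-1/\e^3}.
\]
The mean of $u(x,\cdot)$ on $(y,1-\e)$ is therefore at most $4\e$. If $H(y)>0$, then $u(x,y)>5\e$, and so $\int_y^{1-\e}u_y(x,z)^2dz\ge\e^2$. By Lemma \ref{frozen}(d), the corresponding levels $x$ form a set of measure at most $c/\e^2$. Changing the variable from $y$ to $x=\psi(y)$, we deduce that
\[
\int_\e^{3\e/2}\frac H{\cos\theta}\,dy=\int_{\psi(\e)}^{\psi(3\e/2)}\frac H{\sin\theta}\,dx\le2\e^4\,\frac c{\e^2}.
\]
Integrating \eqref{angle} over $[\e,3\e/2]$, we conclude that
\[
-2\e^4\le\theta_0-\frac\pi2\le\theta(3\e/2)-\theta(\e)\le2c\,\e^2-\frac{c\,\e}2\le-\e,
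\]
which is false for small $\e$. \qed

\appendix

\section{Regularity and convergence of the temperature}

The next lemma is classical. The reflection argument is that of \cite{Nit}, also used in \cite{IFB,AN}.

\begin{lemma}\label{reg}
Let $0<c\le c_1$, $\psi\in W^{1,\infty}(\T)$, and let $u\in H^1(\Omega)$ solve \eqref{weak}. Let $0<r\le1/8$. Suppose either that $B(P,r)\subset\Omega$, or that $\Omega\cap B(P,r)=\{z_2<f(z_1)\}\cap B(P,r)$ in orthonormal coordinates centered at $P$, with $f(0)=0$ and $|f'|\le L$. There are $\sigma,\gamma\in(0,1)$ and $C$, depending only on $\ell,c_1,L$, such that on $B':=\overline\Omega\cap B(P,\sigma r)$,
\[
\sup_{B'}|u|+r^\gamma[u]_{C^{0,\gamma}(B')}\le C\big(r^{-1}\|u\|_{L^2(\Omega\cap B(P,r))}+r\big).
\]
If $u\ge0$, we also have $\sup_{B'}u\le C(\inf_{B'}u+r)$.
\end{lemma}

\begin{proof}
With $e_1=(1,0)$, \eqref{weak} reads $\int_\Omega\big((a\nabla u-cge_1)\cdot\nabla w+cbu_xw\big)=0$. In the boundary case, flatten $\Gamma$ by the bi-Lipschitz map $(z_1,z_2)\mapsto(z_1,z_2-f(z_1))$ and extend $u$ evenly in the second variable. The test functions need not vanish on $\Gamma$. So in both cases we obtain a weak solution $v$ of
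\[
-\Div(A\nabla v)+\mathbf b\cdot\nabla v=\Div\mathbf f
\]
in a full disc of radius comparable to $r$. The ellipticity constant of $A$ and the sup norms of $A$, $\mathbf b$, $\mathbf f$ are controlled by $\ell,c_1,L$. The conclusions are now the local maximum estimate, the weak Harnack inequality and the interior H\"older estimate for this equation \cite[Thms.~8.17, 8.18 and 8.24]{GT}.
\end{proof}

\begin{lemma}\label{conv}
Let $(c_n,\psi_n,u_n)$ be as in Lemma \ref{frozen}, with $c_n\to c>0$ and $u_n$ uniformly bounded. Suppose that the $\Omega_n$ satisfy the assumption of Lemma \ref{reg} at every boundary point, with the same $r$ and $L$. Let $\Omega=\{x<\psi(y)\}$, with $0\le\psi\le+\infty$, be a Lipschitz open set. Suppose that each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, and that each compact set disjoint from $\overline\Omega$ is disjoint from $\Omega_n$ for large $n$.

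Then the $u_n$ have extensions to $\R\times\T$ which, along a subsequence, converge locally uniformly to a function $u$ satisfying Definition \ref{def}{\rm(a)}.
\end{lemma}

\begin{proof}
Lemma \ref{reg} bounds $u_n$ in $C^{0,\gamma}(\overline{\Omega_n})$ uniformly in $n$. Extend $u_n$ with the same bound and apply the Arzel\`a--Ascoli theorem. The limit $u$ is bounded and continuous, and $0\le u\le\ell^4e^{\lambda x}$ in $\Omega$.

By Lemma \ref{frozen}(d), $\mathbf 1_{\Omega_n}\nabla u_n$ is bounded in $L^2(\R\times\T)$. Any weak limit equals $\nabla u$ in $\Omega$ and vanishes outside $\overline\Omega$. Also $\mathbf 1_{\Omega_n}\to\mathbf 1_\Omega$ a.e., because $\partial\Omega$ is negligible. For $w\in C_c^\infty(\R\times\T)$, we can thus pass to the limit in
\[
\int_{\Omega_n}\big(c_nb\,(u_n)_xw+a\nabla u_n\cdot\nabla w\big)=c_n\int_{\Omega_n}g\,w_x .
\]
This gives \eqref{weak} for such $w$, and then for all test functions by density.
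\end{proof}

\section{Auxiliary results on the front}

We first check that Definition \ref{def} reduces to the usual one for bounded fronts.

\begin{lemma}\label{graph}
If $(c,\psi,u)$ is a bounded TWS, then $\psi\in W^{2,\infty}(\T)$.
\end{lemma}

\begin{proof}
The function $H:=\theta_s+c\cos\theta$ is nonnegative a.e.\ on $\Gamma$, since $\theta_s=0$ a.e.\ on $\{\cos\theta=0\}$. As $x_s=\sin\theta$,
\[
(e^{-cx}\cos\theta)_s=-He^{-cx}\sin\theta .
\]
So the nonnegative function $e^{-cx}\cos\theta$ is nonincreasing where $\theta>0$. If $\theta=\pi/2$ at some point, then $\theta=\pi/2$ for all larger $s$. Likewise, if $\theta=-\pi/2$ at some point, then $\theta=-\pi/2$ for all smaller $s$. In both cases $\Gamma$ contains a half-line along which $x\to+\infty$. This is excluded, so $\cos\theta>0$ on the compact $C^{1,1}$ curve $\Gamma$, which gives the result.
\end{proof}

Next, a curvature bound gives local charts of uniform size, however steep the front is.

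\begin{lemma}\label{chart}
Let $\psi\in W^{2,\infty}(\T)$ with $|(\sin\theta)_y|\le\kappa$, where $\kappa\ge1$, and let $r:=1/(8\kappa)$. For $P\in\Gamma$, let $(z_1,z_2)$ be the coordinates centered at $P$ along the tangent and the outward normal. In the square $(-r,r)^2$ we have $\Omega=\{z_2<f(z_1)\}$, with $f(0)=0$, $|f'|\le1$ and $|f''|\le3\kappa$.
\end{lemma}

\begin{proof}
Let $P=(x_0,y_0)$. The part of $\Gamma$ in the strip $|y-y_0|\le2r$ is a single arc, on which
\[
1-\cos(\theta-\theta(P))\le|\sin\theta-\sin\theta(P)|\le1/4 .
\]
Thus $|\theta-\theta(P)|<\pi/4$, and the arc is a graph $z_2=f(z_1)$ with $|f'|\le1$ and $|f''|\le2^{3/2}\kappa$. Its endpoints are at distance at least $2r$ from $P$, so $f$ is defined on $[-r,r]$. The square lies in the strip, and the graph cuts it into two connected parts which do not meet $\Gamma$. The lower one is in $\Omega$ and the upper one is not.
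\end{proof}

It remains to treat nondegenerate rates. This is done in \cite[Section 3.1]{IFB} under a standing monotonicity assumption, so we give a proof without it.

\begin{lemma}\label{nondeg}
If \eqref{hyp} holds and $0<F_m\le F\le F_M$ for some constants $F_m,F_M$, then there is a bounded TWS.
\end{lemma}

\begin{proof}
Let $X:=\{(p,V)\in C(\T)^2;\ \int p=0\}$. Given $(p,V)\in X$, let $\psi$ be the primitive of $p$ with $\min\psi=0$, and set
\[
H:=F(\cdot,V^+),\qquad c:=\int_\T H(1+p^2)^{3/2}\Big/\int_\T(1+p^2)\ \ge F_m .
\]
Let $q$ be the periodic function with zero mean such that $q_y=H(1+p^2)^{3/2}-c(1+p^2)$. Let $U$ be the front temperature associated with $(c,\psi)$ by Lemma \ref{frozen}. We define $\Phi(p,V):=(q,U)$.

On bounded subsets of $X$, $q$ is bounded in $W^{1,\infty}$, and $U$ is bounded in a H\"older space by Lemmas \ref{frozen}(a) and \ref{reg}. So $\Phi$ is compact. If $(p_n,V_n)\to(p,V)$, dominated convergence gives $H_n\to H$ in $L^1$. Hence $c_n\to c$ and $q_n\to q$ uniformly. Moreover $U_n\to U$ uniformly, by Lemma \ref{conv} and the uniqueness in Lemma \ref{frozen}. So $\Phi$ is continuous.

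Suppose that $(p,V)=t\,\Phi(p,V)$ with $0<t\le1$. Then $\theta=\arctan p$ solves \eqref{angle} with $(tc,tH)$ in place of $(c,H)$. Items (b) and (d) of Lemma \ref{ode} give $c\le F_M$ and $\cos\theta\ge F_m/F_M$. This bounds $p$, and then $V$ by Lemma \ref{frozen}(a), independently of $t$. By the Leray--Schauder theorem \cite[Thm.~11.3]{GT}, a continuous compact map with such an a priori bound has a fixed point. The corresponding triplet $(c,\psi,u)$ is a bounded TWS.
\end{proof}

\begin{thebibliography}{9}

\bibitem{IFB} N. Alibaud, G. Namah, On the propagation of a periodic flame front by an Arrhenius kinetic, \textit{Interfaces Free Bound.} \textbf{19} (2017), no. 3, 449--494.

\bibitem{AN} N. Alibaud, G. Namah, (Bounded) Traveling combustion fronts with degenerate kinetics, arXiv:1910.14371 (2019).

\bibitem{BFNS} C. M. Brauner, P. C. Fife, G. Namah, C. Schmidt-Lain\'e, Propagation of a combustion front in a striated solid medium: a homogenization analysis, \textit{Quart. Appl. Math.} \textbf{51} (1993), no. 3, 467--493.

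\bibitem{CeNo} A. Cesaroni, M. Novaga, Long-time behavior of the mean curvature flow with periodic forcing, \textit{Comm. Partial Differential Equations} \textbf{38} (2013), no. 5, 780--801.

\bibitem{ChNa} X. Chen, G. Namah, Wave propagation under curvature effects in a heterogeneous medium, \textit{Appl. Anal.} \textbf{64} (1997), no. 3-4, 219--233.

\bibitem{GT} D. Gilbarg, N. Trudinger, \textit{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

\bibitem{Nit} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, \textit{J. Differential Equations} \textbf{251} (2011), no. 4-5, 860--880.

\end{thebibliography}
\end{document}
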